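# The matrix Dufresne identity at finite time and for all drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rider and Valkó proved that $A_\infty=\int_0^\infty M_sM_s^T\,ds$ is inverse Wishart when $M$ is Brownian motion on $GL_r(\mathbb R)$ with drift $-\mu$ and $2\mu>r-1$. We strengthen this in three ways. We compute the joint density of $(M_tM_t^T,A_t)$ at every finite time and for every drift. We find the law of $A_\infty$ when the scalar drift is replaced by a vector, which proves two statements left open by O'Connell. Finally, we identify the law of $\lim A_t^{-1}$ for every real $\mu$.

## 1. Introduction

Let $B$ be an $r\times r$ matrix of independent standard Brownian motions. For $\nu\in\mathbb R$ set
$$dM_t=M_t\,dB_t+(\tfrac12+\nu)M_t\,dt,\quad M_0=I,\qquad Y_t=M_tM_t^T,\qquad A_t=\int_0^tY_s\,ds. \tag{1}$$

### Previous results

Rider and Valkó [RV, Theorem 1] extended Dufresne's identity [D]: if $\nu=-\mu$ and $2\mu>r-1$, then $A_\infty^{-1}$ is Wishart with parameter $2\mu$. They also treated complex and quaternionic matrices. In [RV, §1.5] they asked for the joint law of $(M_t,A_t)$, and for matrix laws beyond the Wishart that arise from such integrals.

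Chhaibi and Defosseux [CD] extended the identity to symmetric cones. Discrete versions appear in [CD] and in Arista–Bisi–O'Connell [ABO]. These identities concern infinite time and a scalar drift beyond the convergence threshold.

O'Connell [OC, §5] considered the $r$-parameter family of drifts given by spherical functions. He derived the law of $\operatorname{tr}A_\infty$ assuming two unproved boundary limits. He evaluated the normalising constant for $r\le3$ and conjectured the formula for all $r$. He obtained its complex analogue for all $r$.

At finite time, Yor [Y] found the joint law for $r=1$. For general $r$, the conditional law of $A_t$ given $A_t^{-1}Y_tA_t^{-1}$ is known [RV, OC, CD]. Bougerol [B] obtained such matrix processes as limits of radial Brownian motions on Grassmannians, and identified the limiting generator in the complex case. Gautié, Bouchaud and Le Doussal [GBL] mapped the associated eigenvalue dynamics to fermions in a Morse potential. These are free in the complex case but interact in the real case.

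### Notation

Let $\mathcal P$ be the cone of real positive definite $r\times r$ matrices. The measure
$$m(dY)=(\det Y)^{-(r+1)/2}\prod_{i\le j}dY_{ij}$$
is invariant under $Y\mapsto gYg^T$ and $Y\mapsto Y^{-1}$. Put
$$\operatorname{etr}=\exp\operatorname{tr},\qquad \ell=\tfrac{r(r-1)}2,\qquad \rho_j=\tfrac{r+1-2j}2,\qquad \Gamma_r(s)=\pi^{\ell/2}\prod_{j=0}^{r-1}\Gamma(s-\tfrac j2).$$
The Wishart law with parameter $d$ is proportional to $(\det W)^{d/2}\operatorname{etr}(-W/2)\,m(dW)$.

Write $Y=TT^T$ with $T$ lower triangular with positive diagonal. For $\lambda\in\mathbb C^r$ the power function and the spherical function are
$$e_\lambda(Y)=\prod_jT_{jj}^{\lambda_j-\rho_j},\qquad \phi_\lambda(Y)=\int_{O(r)}e_\lambda(OYO^T)\,dO .$$

Let $\mathbb P_X$ be the law of $X^{1/2}M_tM_t^TX^{1/2}$ with $\nu=0$. We denote the canonical process by $Y$ and its integral by $A$. For $\lambda\in\mathbb R^r$, let $\mathcal H_\lambda$ be the set of functions
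$$h(Y)=\int_{O(r)} e_\lambda(OYO^T)\,\sigma(dO),$$
where $\sigma$ is a nonzero finite positive measure. Brownian motion with drift $h\in\mathcal H_\lambda$ is the Doob transform
$$\frac{d\mathbb P^h_X}{d\mathbb P_X}\Big|_{\mathcal F_t}=e^{-t\varepsilon(\lambda)}\frac{h(Y_t)}{h(X)},\qquad \varepsilon(\lambda)=\frac{|\lambda|^2-|\rho|^2}2 .$$
By Cameron–Martin, (1) is the case $X=I$ and $h=\det^{\nu/2}=\phi_{\rho+\nu\mathbf 1}$, for which $\varepsilon=r\nu^2/2$.

### New results

For $\lambda\in\mathbb R^r$ and $Z\in\mathcal P$ define
$$\mathcal K_{\mathrm i\lambda}(Z)=\int_{\mathcal P}\phi_{\mathrm i\lambda}(aZa)\operatorname{etr}\big(-\tfrac12(aZ+a^{-1})\big)\,m(da),$$
$$\Omega(\lambda)=\prod_j\lambda_j\sinh(\pi\lambda_j)\prod_{i<j}(\lambda_i^2-\lambda_j^2)\tanh\frac{\pi(\lambda_i-\lambda_j)}2\tanh\frac{\pi(\lambda_i+\lambda_j)}2,$$
$$\Theta_t(Z)=c_r\int_{\mathbb R^r}e^{-t(|\lambda|^2+|\rho|^2)/2}\,\mathcal K_{\mathrm i\lambda}(Z)\,\Omega(\lambda)\,d\lambda,\qquad c_r=\frac{(4\pi)^{-r(r+2)/2}}{r!\,\Gamma_r(r/2)} .$$
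The integrals converge absolutely because $|\phi_{\mathrm i\lambda}|\le1$. They depend only on the eigenvalues of $Z$, so we also evaluate $\Theta_t$ at matrices similar to elements of $\mathcal P$.

**Theorem 1 (finite time).** For every $t>0$, the density of $(Y_t,A_t)$ under $\mathbb P_X$ with respect to $m\otimes m$ is
$$F_t(X;Y,A)=\operatorname{etr}\big(-\tfrac12(X+Y)A^{-1}\big)\,\Theta_t(XA^{-1}YA^{-1}).$$
Consequently, for the process (1) with any $\nu\in\mathbb R$, the density is
$$e^{-r\nu^2t/2}(\det Y)^{\nu/2}F_t(I;Y,A).$$

For $r=1$ we have $\Theta_t(z^2)=\frac1{2\pi^2}\int_0^\infty e^{-t\lambda^2/2}K_{\mathrm i\lambda}(z)\lambda\sinh(\pi\lambda)\,d\lambda$, and Theorem 1 is Yor's formula. For general $r$, the exponential factor reflects the known conditional law. What is new is the evaluation of $\Theta_t$. This answers the finite-time question of [RV] for $M_t$ modulo right multiplication by $O(r)$. We do not determine the orthogonal factor of $M_t$.

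**Theorem 2 (vector drift).** Let $\alpha\in\mathbb R^r$, $h\in\mathcal H_{-\alpha}$ and $X\in\mathcal P$. Under $\mathbb P^h_X$ the following hold.

(a) If some $\alpha_j\le0$, then $\operatorname{tr}A_\infty=\infty$ almost surely.

(b) If all $\alpha_j>0$, then $A_\infty$ is almost surely finite and has law
$$\Pi(X,da)=\frac{h(aX^{-1}a)}{\gamma(\alpha)\,h(X)}\operatorname{etr}(-\tfrac12Xa^{-1})\,m(da),$$
where
$$\gamma(\alpha)=\prod_j2^{\alpha_j}\Gamma(\alpha_j)\prod_{i<j}\mathrm B\Big(\frac12,\frac{\alpha_i+\alpha_j}2\Big).$$

(c) In case (b), conditionally on $A_\infty=a$, the process $(A_\infty-A_t)Y_t^{-1}(A_\infty-A_t)$ has law $\mathbb P^h_{aX^{-1}a}$.

For $h=\det^{-\mu/2}$ and $X=I$, part (b) is [RV, Theorem 1], and (c) gives their process-level identity.

For $h=\phi_{-\alpha}$, part (b) says that $X^{-1/2}A_\infty X^{-1/2}$ has density proportional to $\phi_{-\alpha}(aXa)\operatorname{etr}(-a^{-1}/2)$. This implies O'Connell's proposed trace identity, and the formula for $\gamma$ is his conjectured constant. In his conventions the integral is $2A_\infty$ and the parameters are $\alpha_j/2$.

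**Theorem 3 (no restriction on the drift).** In (1) take $\nu=-\mu$ with any $\mu\in\mathbb R$, and let
$$n=\#\{1\le j\le r:\ \mu+\rho_j>0\}.$$
Then $A_t^{-1}$ converges almost surely, and
$$\lim_{t\to\infty}A_t^{-1}\ \overset{\rm law}=\ O\begin{pmatrix}W&0\\0&0\end{pmatrix}O^T .$$
Here $O$ is Haar distributed on $O(r)$, and $W$ is an independent $n\times n$ Wishart matrix with parameter $2\mu+r-n$. The limit is $0$ if $n=0$.

More generally, the same conclusion holds under $\mathbb P_I^{\phi_{-\alpha}}$ for any $\alpha\in\mathbb R^r$. In that case let $\alpha^+\in\mathbb R^n$ list the positive entries of $\alpha$. Then $W$ has law $\gamma(\alpha^+)^{-1}\phi_{\alpha^+}(W^2)\operatorname{etr}(-W/2)\,m(dW)$ in dimension $n$.

The case $n=r$ of the first statement is the Rider–Valkó theorem.

## 2. Preliminaries

The law $\mathbb P_X$ is that of Brownian motion for the metric $\frac14\operatorname{tr}[(Y^{-1}dY)^2]$; see [NRW] and [OC, §2]. Congruences and inversion are isometries of this metric.

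The function $\phi_\lambda$ is symmetric in the entries of $\lambda$, and $\phi_\lambda(Y^{-1})=\phi_{-\lambda}(Y)$. For real $\lambda$ we have $|\phi_{\mathrm i\lambda}|\le1$. See [H, Ch. IV] for these facts.

We use the standard triangular model. Let $\beta$ be a lower triangular matrix of independent Brownian motions, with variance $t$ on the diagonal and $2t$ below it. Solve
$$dT=T\big(d\beta+\operatorname{diag}(\lambda_j+\tfrac12)\,dt\big),\qquad T_0T_0^T=X, \tag{2}$$
with $T_0$ the Cholesky factor of $X$. Then $T_{jj}(t)=T_{jj}(0)e^{\beta_{jj}(t)+\lambda_jt}$, and
$$d(TT^T)=T\big(d\beta+d\beta^T+\operatorname{diag}(2\lambda_j+2j)\,dt\big)T^T.$$
For $\lambda=\rho$ the drift is $(r+1)TT^T$. Since $\beta+\beta^T$ has the law of $B+B^T$, the process $TT^T$ then has the same generator as $MM^T$ with $\nu=0$.

Applying Cameron–Martin to the $\beta_{jj}$ shows that, for general $\lambda$, the process $TT^T$ has law $\mathbb P_X^{e_\lambda}$. For $h\in\mathcal H_\lambda$, the law $\mathbb P^h_X$ is a mixture of rotations of such laws. In particular it is a probability measure.

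We also use three classical formulas, valid for $q\ge r$; see [M, Chs. 2–3] and [E, Ch. 7]. First,
$$\int_{\mathbb R^{r\times q}}f(UU^T)\,dU=\frac{\pi^{rq/2}}{\Gamma_r(q/2)}\int_{\mathcal P} f(a)(\det a)^{q/2}\,m(da). \tag{3}$$
Second, the normalisation of the Wishart eigenvalue density gives
$$\int_{\mathbb R^r}e^{-|\lambda|^2/2}\prod_j|\lambda_j|^q\prod_{i<j}|\lambda_i^2-\lambda_j^2|\,d\lambda=\frac{2^{r(r+q)/2}\,r!}{\pi^{r^2/2}}\,\Gamma_r(\tfrac r2)\,\Gamma_r(\tfrac{r+q}2). \tag{4}$$
Third, an $r\times r$ corner $w$ of a Haar matrix in $O(r+q)$ has density
$$\kappa_q\det(I-w^Tw)^{(q-r-1)/2}\,\mathbf 1_{\{w^Tw<I\}},\qquad \kappa_q=\frac{\Gamma_r((r+q)/2)}{\pi^{r^2/2}\,\Gamma_r(q/2)}. \tag{5}$$

Let $\mathcal S$ be the space of skew-symmetric $r\times r$ matrices, with $dC=\prod_{i<j}dC_{ij}$. The map $C\mapsto gCg^T$ has Jacobian $|\det g|^{r-1}$. For matrices, $|\cdot|$ denotes the Frobenius norm.

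## 3. Proof of Theorem 1

Following an idea of Bougerol [B], we obtain $A_t$ from Brownian motion on $O(r,r+q)/(O(r)\times O(r+q))$ as $q\to\infty$. We prove a local limit theorem for the heat kernel in this regime.

By congruence invariance we may take $X=I$. Throughout this section,
$$p=q+r-1 .$$

### 3.1. The symmetric space

With blocks of sizes $r,q,r$, put
$$J=\begin{pmatrix}0&0&I\\0&-I&0\\I&0&0\end{pmatrix},\qquad E_\pm=\frac1{\sqrt2}\begin{pmatrix}I\\0\\\pm I\end{pmatrix}.$$
Let $G=\{g:gJg^T=J\}$ and $K=G\cap O(2r+q)$. Then $K=O(r)\times O(r+q)$, acting on the two eigenspaces of $J$. The columns of $E_+$ span the $+1$ eigenspace.

By the Iwasawa decomposition, every point of $G/K$ is represented by
$$g=\begin{pmatrix}I&\sqrt2U&C+UU^T\\0&I&\sqrt2U^T\\0&0&I\end{pmatrix}\operatorname{diag}(M,I,M^{-T}),$$
and $(Y,U,C)\in\mathcal P\times\mathbb R^{r\times q}\times\mathcal S$, with $Y=MM^T$, are global coordinates.

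We identify $x\in\mathbb R^r$ with a diagonal matrix and put $a_x=\operatorname{diag}(e^x,I,e^{-x})$. The radial part $x_1\ge\dots\ge x_r\ge0$ of $g$ is defined by $g\in Ka_xK$. Comparing $E_+^TgE_+$ with $E_+^Ta_xE_+=\cosh x$ shows that
$$\text{the numbers }2\cosh x_j\text{ are the singular values of }(I+Y+UU^T+C)Y^{-1/2}. \tag{6}$$

Give $G/K$ the invariant metric $\frac18|\xi+\xi^T|^2$, where $\xi=g^{-1}dg$. The first block row of $\xi$ is
$$\big(M^{-1}dM,\ \sqrt2M^{-1}dU,\ M^{-1}\omega M^{-T}\big),\qquad \omega=dC+dU\,U^T-U\,dU^T.$$
Hence the metric and its volume are
$$\tfrac14\operatorname{tr}[(Y^{-1}dY)^2]+|M^{-1}dU|^2+\tfrac14|M^{-1}\omega M^{-T}|^2,\qquad 2^{-r-\ell}(\det Y)^{-p/2}\,m(dY)\,dU\,dC.$$

On each fibre $\{Y=\text{const}\}$, the vector fields with constant $M^{-1}dU$ and $M^{-1}\omega M^{-T}$ are divergence free. So the Laplacian is the sum of two parts. One is the sum of the squares of an orthonormal frame of these fields. The other is the Laplacian of $\mathcal P$ weighted by $(\det Y)^{-p/2}$, that is, its Doob transform by $\det^{-p/4}$.

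Brownian motion on $G/K$ from the origin is therefore given by (1) with $\nu=-p/2$, together with
$$dU=M\,dB',\qquad dC=M\,dS\,M^T+U\,dU^T-dU\,U^T,\qquad U_0=0,\quad C_0=0. \tag{7}$$
Here $B'$ is a standard $r\times q$ Brownian matrix and $S$ is a skew Brownian matrix whose upper entries have variance $2t$. The processes $B,B',S$ are independent. The Itô and Stratonovich forms of (7) agree.

Let $Q_t(x)$ be the heat kernel from the origin, with respect to the volume. From now on we run (7) with $\nu=0$ instead. By Cameron–Martin, $(Y_t,U_t,C_t)$ then has law
$$2^{-r-\ell}e^{rp^2t/8}(\det Y)^{-p/4}\,Q_t(x)\,m(dY)\,dU\,dC. \tag{8}$$

### 3.2. The heat kernel

The restricted roots are $\pm x_j$, with multiplicity $q$, and $\pm x_i\pm x_j$, with multiplicity $1$. Take $M$ lower triangular in the Iwasawa decomposition. The half-sum of the positive roots is then $\varrho=\frac p2\mathbf 1-\rho$, so $|\varrho|^2=|\rho|^2+rp^2/4$.

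Harish-Chandra's formula for the spherical functions reads
$$\Phi_\lambda(x)=\int_Ke_\lambda\big(Y(ka_x)\big)\,\det Y(ka_x)^{p/4}\,dk. \tag{9}$$
The centraliser of the matrices $a_x$ meets every component of $K$, so it does not matter that $K$ is disconnected.

We use the spherical inversion formula for the heat kernel [G], together with the Gindikin–Karpelevich formula [H, Ch. IV, §§6–7]. They state that, up to a constant independent of $t$ and $x$, $Q_t(x)$ is the integral of $e^{-t(|\lambda|^2+|\varrho|^2)/2}\Phi_{\mathrm i\lambda}(x)$ against
$$\prod_j\left|\frac{\Gamma(\frac q2+\mathrm i\lambda_j)}{\Gamma(\mathrm i\lambda_j)}\right|^2\ \prod_{i<j}\prod_\pm\left|\frac{\Gamma(\frac12+\frac{\mathrm i}2(\lambda_i\pm\lambda_j))}{\Gamma(\frac{\mathrm i}2(\lambda_i\pm\lambda_j))}\right|^2d\lambda .$$
By the reflection formula,
$$Q_t(x)=d_q\int_{\mathbb R^r}e^{-t(|\lambda|^2+|\varrho|^2)/2}\,\Phi_{\mathrm i\lambda}(x)\,\Omega(\lambda)\prod_j\frac{|\Gamma(\frac q2+\mathrm i\lambda_j)|^2}\pi\,d\lambda. \tag{10}$$

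To find $d_q$, recall that $Q_t(0)\sim(2\pi t)^{-r(r+q)/2}$ as $t\to0$, since $\dim G/K=r(r+q)$. Also $\pi^{-1}y\sinh(\pi y)|\Gamma(\frac q2+\mathrm iy)|^2\sim|y|^q$ as $|y|\to\infty$. Rescaling $\lambda$ by $t^{-1/2}$ in (10), and using dominated convergence and (4), gives
$$d_q\kappa_q=\frac{(4\pi)^{-r(r+q)/2}}{r!\,\Gamma_r(r/2)\,\Gamma_r(q/2)}. \tag{11}$$

### 3.3. The limit of the spherical functions

For $\eta\in\mathcal S$ we have $\det(I+\eta)\ge1+\sum_{i<j}\eta_{ij}^2$, and the difference is $O(|\eta|^4)$ near $0$. Rescaling by $p^{-1/2}$ and using dominated convergence gives
$$\iota_q:=\int_{\mathcal S}\det(I+\eta)^{-p/2}\,d\eta\sim(2\pi/p)^{\ell/2}. \tag{12}$$
The same argument shows that a random matrix $\eta_q$ with density $\iota_q^{-1}\det(I+\eta)^{-p/2}$ tends to $0$ in probability.

Define
$$N_q=2^{r(q-1)+\ell}\kappa_q\iota_q,\qquad \Psi_q(\lambda,x)=N_q^{-1}e^{\frac p2\sum_jx_j}\,\Phi_{\mathrm i\lambda}(x).$$

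**Lemma 4.** Suppose that $x=x^{(q)}$ and that $z_q=pe^{-x}$ converges to a positive definite diagonal matrix $z$. Then $\Psi_q(\lambda,x)\to\mathcal K_{\mathrm i\lambda}(z^2)$ for each $\lambda\in\mathbb R^r$. Moreover, $|\Psi_q(\lambda,x)|$ is bounded uniformly in $\lambda$ and in large $q$.

*Proof.* We first derive a known integral formula [S, RöV].

Let $E_0=(E_+-E_-)/\sqrt2$, which selects the last block. Then $Y(g)^{-1}=E_0^Tgg^TE_0$. Since $I=2E_+E_+^T-J$ and $E_0^TJE_0=0$, this equals $R_0^TR_0$, where $R_0=\sqrt2E_+^Tg^TE_0$.

For $g=ka_x$ we have
$$R_0=\cosh x\,(E_+^Tk^TE_+)-\sinh x\,(E_-^Tk^TE_-).$$
When $k$ is Haar distributed, this has the law of $(\cosh x-\sinh x\;w)O$. Here $O$ is Haar on $O(r)$, and $w$ is independent with law (5). So (9) becomes
$$\Phi_{\mathrm i\lambda}(x)=\mathbb E\Big[\phi_{\mathrm i\lambda}\big((R^TR)^{-1}\big)\,|\det R|^{-p/2}\Big],\qquad R=\cosh x-\sinh x\;w .$$

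Substitute $w=(I-\zeta)(I+\zeta)^{-1}$, where $\zeta=s+c$ with $s\in\mathcal P$ and $c\in\mathcal S$. This parametrises $\{w^Tw<I\}$. With $P=s+e^{-2x}$ we have
$$I-w^Tw=4(I+\zeta)^{-T}s\,(I+\zeta)^{-1},\qquad R=e^x(P+c)(I+\zeta)^{-1},$$
$$dw=2^{r^2+\ell}\det(I+\zeta)^{-2r}\,ds\,dc.$$
Next put $c=P^{1/2}\eta P^{1/2}$, so that $dc=(\det P)^{(r-1)/2}d\eta$, and put $s=a/p$. Collecting the determinants gives the exact formula
$$\Psi_q(\lambda,x)=\int_{\mathcal P}\mathbb E\Big[\phi_{\mathrm i\lambda}\big((R^TR)^{-1}\big)\det(I+\zeta)^{-p/2}\Big]\det\Big(I+\frac{z_q^2a^{-1}}p\Big)^{-q/2}m(da),$$
where the expectation is now over $\eta=\eta_q$.

Fix $a$. Then $pP\to a$, so in probability $p\zeta\to a$ and $R\to z^{-1}a$. The quantity inside the expectation is bounded by $1$. Hence the integrand converges to
$$\phi_{\mathrm i\lambda}(a^{-1}z^2a^{-1})\operatorname{etr}\big(-\tfrac12(a+z^2a^{-1})\big).$$
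After the substitution $a\mapsto a^{-1}$, the integral of this function is $\mathcal K_{\mathrm i\lambda}(z^2)$.

It remains to dominate the integrand. Adding a skew matrix to a positive definite matrix does not decrease its determinant, so $\det(I+\zeta)\ge\det(I+a/p)$. For large $q$ we have $q\ge p/2$ and $z_q^2\ge\delta I$ for some $\delta>0$. Also $(1+y/p)^{-p}$ decreases in $p$ for $y>0$. So for $p\ge p_0$ the integrand is bounded in modulus by
$$\det(I+a/p_0)^{-p_0/2}\,\det(I+\delta a^{-1}/p_0)^{-p_0/4}.$$
In eigenvalue coordinates $m$ has density proportional to $\prod_j a_j^{-(r+1)/2}\prod_{i<j}|a_i-a_j|$. The bound is therefore integrable when $p_0$ is large. Both claims follow. ∎

### 3.4. The local limit

Let $f_q(Y,A,H)$ be the density of $(Y_t,\ U_tU_t^T/p,\ C_t/\sqrt p)$ with respect to $m(dY)\,m(dA)\,dH$. By (6), the density in (8) depends on $U$ only through $UU^T$. Thus (3), (8) and (10) give
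$$f_q=D_q\,(\det A)^{q/2}(\det Y)^{-p/4}\prod_j(pe^{-x_j})^{p/2}\cdot\mathcal I_q ,$$
where
$$\mathcal I_q=\int_{\mathbb R^r} e^{-t(|\lambda|^2+|\rho|^2)/2}\,\Psi_q(\lambda,x)\,\Omega(\lambda)\prod_j\frac{|\Gamma(\frac q2+\mathrm i\lambda_j)|^2}{\Gamma(\frac q2)^2}\,d\lambda,$$
$$D_q=2^{-r-\ell}d_qN_q\,\frac{\Gamma(q/2)^{2r}}{\pi^r}\,\frac{\pi^{rq/2}}{\Gamma_r(q/2)}\,p^{-\ell/2}.$$

Let $(Y,A,H)$ run through any convergent sequence in $\mathcal P\times\mathcal P\times\mathcal S$ as $q\to\infty$. We use the same letters for its limit, and treat the factors of $f_q$ in turn.

*The constant.* We have $\Gamma(q/2)^r/\Gamma_r(q/2)\sim(p/2\pi)^{\ell/2}$. Together with (11) and (12), this gives
$$D_q=c_r\,\iota_q\,p^{-\ell/2}\,\frac{\Gamma(q/2)^{2r}}{\Gamma_r(q/2)^2}\longrightarrow c_r(2\pi)^{-\ell/2}.$$

*The integral.* By (6), the numbers $2p^{-1}\cosh x_j$ are the singular values of
$$\big(A+p^{-1/2}H+p^{-1}(I+Y)\big)Y^{-1/2}.$$
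So $pe^{-x}\to z$, where $z^2$ has the same eigenvalues as $A^{-1}YA^{-1}$. The gamma ratios in $\mathcal I_q$ are at most $1$ and tend to $1$. By Lemma 4 and dominated convergence,
$$c_r\,\mathcal I_q\to\Theta_t(A^{-1}YA^{-1}).$$

*The product.* Since $e^{-2x_j}=O(p^{-2})$, we have $(1+e^{-2x_j})^{p/2}\to1$. Expanding $\log\det$ to second order and using $\operatorname{tr}(A^{-1}H)=0$, we get
$$\begin{aligned}\prod_j(pe^{-x_j})^{p/2}&\sim(\det Y)^{p/4}\det\big(A+p^{-1/2}H+p^{-1}(I+Y)\big)^{-p/2}\\&\sim(\det Y)^{p/4}(\det A)^{-p/2}\operatorname{etr}\big(-\tfrac12(I+Y)A^{-1}\big)\,e^{-|A^{-1/2}HA^{-1/2}|^2/4}.\end{aligned}$$

Since the convergent sequence was arbitrary, we conclude that
$$f_q(Y,A,H)\longrightarrow F_t(I;Y,A)\cdot\frac{e^{-|A^{-1/2}HA^{-1/2}|^2/4}}{(2\pi)^{\ell/2}(\det A)^{(r-1)/2}} \tag{13}$$
locally uniformly. The last factor is a probability density in $H$.

Now condition on the path of $M$. The columns of $U_t$ are independent $N(0,A_t)$ vectors, so $U_tU_t^T/p\to A_t$ in probability. By (7), $C_t$ is a term not depending on $q$, plus a sum of $q$ independent, identically distributed, centred, square integrable terms. By Chebyshev's inequality, $C_t/\sqrt p$ is tight conditionally on $M$, and hence unconditionally.

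The laws with densities $f_q$ are therefore tight on $\mathcal P\times\mathcal P\times\mathcal S$. It follows that the limit in (13) is a probability density and is the density of their weak limit. Its $(Y,A)$ marginal is $F_t(I;Y,A)$, and this marginal is the law of $(Y_t,A_t)$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1. The normalising constant

**Lemma 5.** If all $\alpha_j>0$, then $\Pi(X,\cdot)$ is a probability measure.

*Proof.* By rotation and linearity we may take $h=e_{-\alpha}$.

Write $X=\tau\tau^T$ with $\tau$ the Cholesky factor, and substitute $a=\tau b\tau^T$. Then $aX^{-1}a=\tau b^2\tau^T$, so for every $\lambda$,
$$e_\lambda(aX^{-1}a)=e_\lambda(X)\,e_\lambda(b^2),\qquad \operatorname{tr}(Xa^{-1})=\operatorname{tr}b^{-1},\qquad \operatorname{tr}(X^{-1}a)=\operatorname{tr}b. \tag{14}$$
This reduces the claim to $X=I$.

Averaging over $O(r)$ replaces $e_{-\alpha}(b^2)$ by $\phi_{-\alpha}(b^2)=\phi_\alpha(b^{-2})$. Putting $W=b^{-1}$ and undoing the average, we must show that
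$$\Lambda_r(\alpha):=\int_{\mathcal P} e_\alpha(W^2)\operatorname{etr}(-W/2)\,m(dW)=\gamma(\alpha).$$
For $r=1$ this is Euler's integral. For $r>1$ write
$$W=\begin{pmatrix}V&Vu\\u^TV&u^TVu+y\end{pmatrix},\qquad R=I+uu^T,$$
where $V$ is positive definite of size $r-1$, $u\in\mathbb R^{r-1}$ and $y>0$. Then
$$m(dW)=(\det V)^{1/2}\,y^{-(r+1)/2}\,m(dV)\,du\,dy,\qquad \operatorname{tr}W=\operatorname{tr}(VR)+y.$$

The upper left block of $W^2$ is $VRV$, and $\det W=y\det V$. With $\alpha'=(\alpha_1,\dots,\alpha_{r-1})$, it follows that
$$e_\alpha(W^2)=e_{\alpha'}(VRV)\,\det(VRV)^{-1/4}\,\big(y/\sqrt{\det R}\big)^{\alpha_r+(r-1)/2}.$$
Integrate over $y$. Then integrate over $V$, using (14) with $X=R^{-1}$. This gives
$$\Lambda_r(\alpha)=2^{\alpha_r}\Gamma(\alpha_r)\,\Lambda_{r-1}(\alpha')\int_{\mathbb R^{r-1}} e_{\alpha'}(R^{-1})\,(\det R)^{-\alpha_r/2-r/4}\,du .$$

Put $\theta_j=1+\sum_{i\ge j}u_i^2$, with $\theta_r=1$. The $j$-th leading minor of $R^{-1}=I-uu^T/\theta_1$ is $\theta_{j+1}/\theta_1$. Substitute $u_j=v_j\sqrt{\theta_{j+1}}$, so that $\theta_j/\theta_{j+1}=1+v_j^2$. Then
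$$e_{\alpha'}(R^{-1})=\prod_j(1+v_j^2)^{-\alpha_j/2+(r-2j)/4},\qquad \det R=\prod_j(1+v_j^2),\qquad du=\prod_j(1+v_j^2)^{(j-1)/2}\,dv_j.$$
The integral over $u$ therefore equals
$$\prod_{j<r}\int_{\mathbb R}(1+v^2)^{-(\alpha_j+\alpha_r+1)/2}\,dv=\prod_{j<r}\mathrm B\Big(\frac12,\frac{\alpha_j+\alpha_r}2\Big).$$
Induction on $r$ completes the proof. ∎

### 4.2. Part (a)

In the model (2) with $\lambda=-\alpha$,
$$\operatorname{tr}A_\infty\ge T_{jj}(0)^2\int_0^\infty e^{2\beta_{jj}(s)-2\alpha_js}\,ds.$$
The right side is almost surely infinite when $\alpha_j\le0$. The general case follows by rotation and mixing.

### 4.3. Part (b)

Fix $t>0$. Sample $(Y,A)=(Y_t,A_t)$ under $\mathbb P_X^h$, and then sample $b$ from $\Pi(Y,\cdot)$. By Theorem 1, the triple $(Y,A,b)$ has density
$$\frac{e^{-t\varepsilon(\alpha)}}{\gamma(\alpha)\,h(X)}\,F_t(X;Y,A)\,h(bY^{-1}b)\operatorname{etr}(-\tfrac12Yb^{-1})$$
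with respect to $m^{\otimes3}$.

We use the Matsumoto–Yor change of variables, as in [LW] and [RV, §3]:
$$a=A+b,\qquad \hat A=b^{-1}-a^{-1},\qquad \hat Y=b^{-1}Yb^{-1}.$$
Also put $\hat X=a^{-1}Xa^{-1}$.

The map $(Y,A,b)\mapsto(a,\hat Y,\hat A)$ is a bijection of $\mathcal P^3$. It preserves $m^{\otimes3}$, because
$$da\,d\hat A=(\det b)^{-(r+1)}\,dA\,db,\qquad \det\hat A=\frac{\det A}{\det a\,\det b},$$
and $m(d\hat Y)=m(dY)$ for fixed $b$.

From $\hat A^{-1}=aA^{-1}b=bA^{-1}a$ we obtain
$$a^{-1}\hat A^{-1}a^{-1}=A^{-1}-a^{-1},\qquad b^{-1}\hat A^{-1}b^{-1}=A^{-1}+b^{-1},$$
$$\hat X\hat A^{-1}\hat Y\hat A^{-1}=a^{-1}\big(XA^{-1}YA^{-1}\big)a .$$
By the form of $F_t$, these identities give
$$F_t(X;Y,A)\operatorname{etr}(-\tfrac12Yb^{-1})=F_t(\hat X;\hat Y,\hat A)\operatorname{etr}(-\tfrac12Xa^{-1}).$$
So $(a,\hat Y,\hat A)$ has law
$$\Pi(X,da)\cdot e^{-t\varepsilon(\alpha)}\frac{h(\hat Y^{-1})}{h(\hat X^{-1})}\,F_t(\hat X;\hat Y,\hat A)\,m(d\hat Y)\,m(d\hat A). \tag{15}$$
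Since inversion is an isometry, the second factor is the law of
$$\Big((Y_t')^{-1},\ \int_0^t(Y'_s)^{-1}ds\Big),\qquad\text{where } Y'\sim\mathbb P^h_{aX^{-1}a}.$$
In particular it has total mass one. Hence $A_t+b$ has law $\Pi(X,\cdot)$ for every $t$.

It follows that the increasing family $\operatorname{tr}A_t$ is tight. So $A_\infty$ is almost surely finite, for every starting point $X$.

It remains to show that $b\to0$ in probability as $t\to\infty$. We have $b\le\hat A^{-1}$. By Cauchy–Schwarz,
$$\int_0^t(Y_s')^{-1}ds\ \ge\ I\int_0^t\frac{ds}{\operatorname{tr}Y'_s}\ \ge\ \frac{t^2}{\int_0^\infty\operatorname{tr}Y'_s\,ds}\,I .$$
The last denominator is almost surely finite by the previous paragraph, and its law does not depend on $t$. Thus $b\to0$ in probability, and $A_\infty$ has law $\Pi(X,\cdot)$.

### 4.4. Part (c)

Put $b_t=A_\infty-A_t$ and $Y_t^*=b_tY_t^{-1}b_t$. By (b) and the Markov property, the law of $b_t$ given $\mathcal F_t$ is $\Pi(Y_t,\cdot)$. So (15) applies with $b=b_t$, $a=A_\infty$ and $\hat Y^{-1}=Y_t^*$. It says that, given $A_\infty$, the law of $Y_t^*$ is the time-$t$ transition law of $\mathbb P^h$ from $Y_0^*$.

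Apply this to the process shifted by $s$. Given $\mathcal F_s\vee\sigma(b_s)=\mathcal F_s\vee\sigma(A_\infty)$, the law of $Y^*_{s+t}$ is the time-$t$ transition law from $Y_s^*$. Since $Y^*$ is continuous and adapted to this filtration, (c) follows. ∎

## 5. Proof of Theorem 3

Since $\phi_{-\alpha}$ is symmetric in $\alpha$, we may assume that
$$\alpha_1,\dots,\alpha_n>0\ge\alpha_{n+1},\dots,\alpha_r.$$
The law $\mathbb P_I^{\phi_{-\alpha}}$ is that of $OYO^T$, where $Y=TT^T$ is given by (2) with $\lambda=-\alpha$ and $T_0=I$, and $O$ is an independent Haar matrix. We first work with this $Y$ and its integral $A$.

Denote upper left $n\times n$ corners by $[n]$. The process $T^{[n]}$ solves (2) in dimension $n$ with $\lambda=-\alpha^+$, and $Y^{[n]}=T^{[n]}(T^{[n]})^T$. By Theorem 2, $A_\infty^{[n]}$ is finite and has law
$$\gamma(\alpha^+)^{-1}e_{-\alpha^+}(a^2)\operatorname{etr}(-a^{-1}/2)\,m(da). \tag{16}$$

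Suppose $v\notin\mathbb R^n\times\{0\}$, and let $j>n$ be the index of its last nonzero coordinate. Then $v^TY_sv=|T_s^Tv|^2\ge v_j^2\,T_{jj}(s)^2$. Since $\alpha_j\le0$, almost surely $v^TA_tv\to\infty$ simultaneously for all such $v$.

The matrices $A_t^{-1}$ decrease to a limit $L\ge0$. From $L\le A_t^{-1}$ we get $LA_tL\le L$. So $v^TA_tv$ stays bounded for every $v$ in the range of $L$. It follows that $L=\operatorname{diag}(L_1,0)$, with $L_1$ of size $n$.

The Schur complement formula gives $A_t^{-1}\ge\operatorname{diag}\big((A_t^{[n]})^{-1},0\big)$, and hence $L_1\ge(A_\infty^{[n]})^{-1}>0$. The inequality $L_1A_t^{[n]}L_1\le L_1$ then gives $A_t^{[n]}\le L_1^{-1}$. Therefore
$$L_1=(A_\infty^{[n]})^{-1}.$$

The law of $OLO^T$ is unchanged if we conjugate $L_1$ by an independent Haar matrix in $O(n)$. By (16), the conjugated matrix $W$ has density $\gamma(\alpha^+)^{-1}\phi_{-\alpha^+}(W^{-2})\operatorname{etr}(-W/2)$. Since $\phi_{-\alpha^+}(W^{-2})=\phi_{\alpha^+}(W^2)$, this proves the general statement.

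Finally, consider (1) with $\nu=-\mu$. Because $-\rho$ is a permutation of $\rho$, we have $\det^{-\mu/2}=\phi_{-\alpha}$ with $\alpha=\mu\mathbf 1+\rho$. For $j\le n$,
$$\alpha_j=\Big(\mu+\frac{r-n}2\Big)+\frac{n+1-2j}2 .$$
Hence $\phi_{\alpha^+}(W^2)=(\det W)^{\mu+(r-n)/2}$, and $W$ is Wishart with parameter $2\mu+r-n$. ∎
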